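# Minimization of 1/3-submodular functions with two marginal values

Claude

*Autonomous unpublished manuscript*

**Abstract.** A set function is 1/3-submodular if, among any three sets, some two satisfy the submodular inequality. Minimizing such a function requires exponentially many evaluations in general. The main known tractable case comes from the minimum of two matroid rank functions, and its analysis depends on the two matroids. We show that they are not needed. Every 1/3-submodular function in which each element has at most two marginal values, given in advance, can be minimized in strongly polynomial time. When the marginal values are 0 and 1, a maximum-weight independent set can also be found in strongly polynomial time, although these independence systems are not intersections of any bounded number of matroids. Neither result extends to three marginal values. We apply the results to committee selection with overlapping quotas and to cores of cooperative games.

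## 1 Introduction

Submodularity is one of the main sources of efficient algorithms in discrete optimization. A function $f$ on the subsets of a finite set $N$ is *submodular* if
$$f(S)+f(T)\ge f(S\cup T)+f(S\cap T)\tag{1}$$
for all $S,T\subseteq N$. Such a function can be minimized in strongly polynomial time from an evaluation oracle (Grötschel, Lovász and Schrijver, 1988).

Submodularity is lost when one takes the minimum of two submodular functions, but a trace of it remains. Among any three sets, two attain the minimum in the same function, and these two satisfy (1). Bérczi and Frank (2008) introduced *1/3-submodular* functions to capture this property. They showed that minimizing them requires exponentially many evaluations.

There is nevertheless an important tractable case. Let $f=\min\{r_1,r_2\}$, where $r_1$ and $r_2$ are matroid rank functions, and suppose that only $f$ can be evaluated. The sets $I$ with $f(I)=|I|$ are the common independent sets. A largest one can be found in polynomial time (Bárász, 2006; Bárász et al., 2024), and Oki (2026) recently solved the weighted problem. The proofs analyze the exchangeability graphs of the two hidden matroids.

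This function $f$ has two properties that can be stated without the matroids: it is 1/3-submodular, and adding an element raises its value by 0 or 1. These properties define a strictly larger class.

**Example 1.** Let $N$ be the edge set of a simple triangle-free graph $G$. Define
$$f(S)=\begin{cases}0&\text{if } S=\emptyset,\\ 1&\text{if } S\ne\emptyset \text{ and the edges of } S \text{ have a common vertex},\\ 2&\text{otherwise.}\end{cases}$$
Inequality (1) fails only for two stars that share an edge and have different, hence adjacent, centers. Since $G$ has no triangle, $f$ is 1/3-submodular.

If $G$ is a 5-cycle, then $f$ is not the minimum of two matroid rank functions. Two consecutive edges would be parallel in one of the matroids, and three consecutive edges cannot be parallel in the same one. The matroids would therefore alternate around an odd cycle. In fact, no fixed number of matroids suffices for all $G$ (Proposition 4).

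The known results thus leave open where the boundary of tractability lies. Does it depend on the existence of two matroids, or do 1/3-submodularity and a restriction on marginal values suffice? To our knowledge, this was not known even for finding a largest set $I$ with $f(I)=|I|$. We show that they suffice.

First, for every 1/3-submodular function with $f(\emptyset)=0$ and marginal values in $\{0,1\}$, we find a maximum-weight set $I$ with $f(I)=|I|$ in strongly polynomial time (Theorem 1). The main step is to maximize a linear function over the sets that are tight at a given solution. An optimal tight set either cannot be uncrossed with some other tight set, or can be uncrossed with all of them. In the first case, it lies in one of polynomially many lattices. In the second case, we approach it from outside, learning one implication from each failed attempt.

Second, we minimize in strongly polynomial time every 1/3-submodular function in which each element has at most two marginal values, provided that these values are given (Theorem 2). This is sharp: the problem is exponentially hard with three given values, and also with two unknown values. We further show that Theorem 1 fails for 1/4-submodular functions and that Theorem 2 fails for 1/5-submodular functions.

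We give two applications. One is committee selection under quotas for overlapping groups. The other is the computation of the core and the least core of a class of nonconvex cooperative games.

After a review of the literature, Section 2 gives the definitions. Section 3 proves the theorems, Section 4 applies them, and Section 5 lists remaining questions. Auxiliary proofs are in the appendices.

### 1.1 Related literature

Mizutani and Yoshida (2024) minimize 2/3-submodular functions in polynomial time. Mizutani (2024) determines all $p$ and $q$ for which $p/q$-submodular functions, with unrestricted marginal values, can be minimized in polynomial time. In the tractable cases, (1) fails only for sets with a small symmetric difference. Our functions may violate (1) for sets that are arbitrarily far apart.

Bérczi, Király, Yamaguchi and Yokoi (2023) asked whether weighted matroid intersection is tractable under the minimum rank oracle. Bárász et al. (2024) related this question to minimizing a subclass of 1/3-submodular functions and solved several special cases.

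The closest work is Oki (2026), who answered the question. He studies the tight sets at a common base, shows that they are determined by exchanges of at most two elements, and splits them into polynomially many tractable families by fixing a few elements. We follow this plan, and our Lemmas 2(c), 3 and 4 are counterparts of those steps. His treatment of the remaining family uses the fact that every tight set is tight in one of the two matroids. That fact has no analogue here, and Lemma 5 replaces it by an adaptive procedure. Oki obtains a compact linear program, whereas we use the ellipsoid method. Our gain is therefore in generality, not in speed.

The passage from tight sets to optimization follows Eisenbrand, Rinaldi and Ventura (2003) and Schulz, Weismantel and Ziegler (1995).

## 2 Model

Let $N$ be a set of $n$ elements. For $x\in\mathbb R^N$ and $S\subseteq N$, write $x(S)=\sum_{e\in S}x_e$, and let $\chi_S$ be the characteristic vector of $S$. The *marginal values* of an element $e$ under a set function $f$ are the numbers $f(S\cup\{e\})-f(S)$ with $e\notin S$. Set functions are rational-valued and are given by evaluation oracles.

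A pair $S,T$ is *violating* if it does not satisfy (1). Comparable sets never form a violating pair.

**Definition 1.** A set function is *$1/q$-submodular* if no $q$ sets are pairwise violating. A *1/3-rank function* is a 1/3-submodular function $f$ with $f(\emptyset)=0$ and all marginal values in $\{0,1\}$. A set $I$ is *independent* if $f(I)=|I|$.

The minimum of $q-1$ submodular functions is $1/q$-submodular. Adding a linear function does not change the violating pairs. For a 1/3-rank function, subsets of independent sets are independent, and every independent set $I$ satisfies
$$f(S)\ge f(S\cap I)=|S\cap I|\quad\text{for all } S\subseteq N.\tag{2}$$

The following known instance shows why we restrict the marginal values (see Bérczi and Frank, 2008; Mizutani, 2024).

**Example 2.** For $T\subseteq N$, let $g_T(T)=-1$ and $g_T(S)=0$ for $S\ne T$. Every violating pair includes $T$, so $g_T$ is 1/3-submodular. Finding its minimizer takes exponentially many evaluations.

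All marginal values lie in the known set $\{-1,0,1\}$. Each element has at most two of them, but which two depends on the unknown set $T$.

Similarly, for $T\neq\emptyset$, the function $|S|+g_T(S)$ has marginal values in $\{0,1,2\}$. Exponentially many evaluations are needed to distinguish it from $|S|$, and hence to decide whether $\chi_N$ lies in the polytope defined next.

Let
$$P(f)=\{x\in\mathbb R^N_{\ge0}\mid x(S)\le f(S)\text{ for all }S\subseteq N\}.$$
We use two basic facts, both proved in Appendix A. The first is known. It follows from the uncrossing argument of Edmonds (1970); for 1/3-submodular functions, see Bérczi and Frank (2008) and Oki (2026).

**Proposition 1.** If $f$ is a 1/3-rank function, then $P(f)$ is the convex hull of the characteristic vectors of the independent sets.

**Lemma 1.** Let $f$ be a 1/3-rank function and $k\ge0$ an integer. The following are also 1/3-rank functions.

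(a) The *minor* $S\mapsto f(S\cup C)-f(C)$ on $N\setminus(C\cup D)$, for disjoint $C,D\subseteq N$. We say that $C$ is *contracted* and $D$ is *deleted*.

(b) The function $S\mapsto\min\{k,f(S)\}$.

(c) The function $S\mapsto\min\{|S|,\,f(S\setminus\{z\})+k\}$ on $N\cup\{z\}$, where $z\notin N$.

**Remark 1.** We use three standard algorithmic results.

- *Closures* (Picard, 1976). A *rule* is a condition on a set $S$ of the form "$e\in S$", "$e\notin S$", or "$e\in S\Rightarrow e'\in S$". The sets satisfying a list of rules are closed under union and intersection. If such sets exist, one minimum cut computation finds an inclusion-minimal maximizer of $d(S)$ among them, for any $d\in\mathbb Q^N$.
- *Separation and optimization* (Grötschel, Lovász and Schrijver, 1988). Consider rational polyhedra whose defining inequalities have a known bound on their encoding length. Linear optimization and separation over such polyhedra reduce to each other in polynomial time.
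- *Rounding* (Frank and Tardos, 1987). Given $w\in\mathbb Q^n$ and a positive integer $K$, one can compute $\bar w\in\mathbb Z^n$, of encoding length polynomial in $n$ and $\log K$, such that $w\cdot b$ and $\bar w\cdot b$ have the same sign for all $b\in\mathbb Z^n$ with $\|b\|_1<K$. For $K$ polynomial in $n$, this takes strongly polynomial time.

## 3 Main results

### 3.1 Finding a maximum-weight independent set

**Theorem 1.** Let $f$ be a 1/3-rank function and $w\in\mathbb Q^N$. An independent set of maximum weight can be found in strongly polynomial time. For each $k$, one can also find in strongly polynomial time an independent set of size $k$ and maximum weight, or conclude that no independent set has size $k$.

For $f=\min\{r_1,r_2\}$, this is the theorem of Oki (2026).

Fix an independent set $I$. A set $S$ is *tight* if $f(S)=|S\cap I|$. The tight sets determine $P(f)$ near the vertex $\chi_I$, and Theorem 1 will follow from the next result.

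**Proposition 2.** For any $d\in\mathbb Q^N$, a tight set maximizing $d(S)$ can be found in strongly polynomial time, with $O(n^3)$ evaluations of $f$ and $O(n^3)$ minimum cut computations.

We call such a tight set *optimal*. We also use the following terms.

- Two tight sets *conflict* if their union or their intersection is not tight.
- A tight set is *neutral* if it conflicts with no tight set.
- For $A\subseteq I$ and $Y\subseteq N\setminus I$, the set $A$ *spans* $Y$ if $A\cup Y$ is tight. Every $A\subseteq I$ spans $\emptyset$.
- A *support* of $Y$ is an inclusion-minimal subset of $I$ that spans $Y$.

**Lemma 2.**

(a) No three tight sets pairwise conflict.

(b) If $A$ spans $Y$, $A\subseteq A'\subseteq I$ and $Y'\subseteq Y$, then $A'$ spans $Y'$.

(c) If $A$ spans every subset of $Y$ of size at most two, then $A$ spans $Y$.

(d) If $C$ and $C'$ are distinct supports of $Y$, then $C\cup Y$ and $C'\cup Y$ conflict. In particular, $Y$ has at most two supports.

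(e) Let $C$ be a support of $Y$. If a tight set $S\supseteq Y$ does not conflict with $C\cup Y$, then $C\subseteq S$.

*Proof.* (a) If tight sets $S$ and $T$ satisfy (1), then (2) gives
$$|S\cap I|+|T\cap I|=f(S)+f(T)\ge f(S\cup T)+f(S\cap T)\ge|(S\cup T)\cap I|+|S\cap T\cap I|.$$
The two ends are equal, so $S\cup T$ and $S\cap T$ are tight. Hence every conflicting pair is violating.

(b) We have $f(A'\cup Y')\le f(A\cup Y)+|A'\setminus A|=|A'|$, and (2) gives the reverse inequality.

(c) Otherwise, take a minimal $Y'\subseteq Y$ not spanned by $A$. It has three distinct elements $y_1,y_2,y_3$. The three sets $A\cup(Y'\setminus\{y_i\})$ are tight, and any two have the non-tight union $A\cup Y'$. This contradicts (a).

(d) By minimality, $(C\cap C')\cup Y$ is not tight. The second statement follows from (a).

(e) The set $(S\cap C)\cup Y$ is tight, so $S\cap C=C$ by minimality. ∎

The supports of a set $Y$ can be found with $O(n)$ tightness tests. If $I$ does not span $Y$, there is none. Otherwise, deleting elements from $I$ greedily gives a support $C$. A second support exists exactly when $I\setminus\{x\}$ spans $Y$ for some $x\in C$, and greedy deletion from that set finds it.

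We first compute the supports of all sets of size at most two, using $O(n^3)$ evaluations. By Lemma 2(b) and (c), all later tightness tests can be answered without the oracle.

#### Tight sets that are not neutral

Call $(U,V)$ a *small pair* if $\emptyset\ne U\subseteq N\setminus I$, $V\subseteq I$ and $|U|+|V|\le3$. Let $\mathcal T(U,V)$ be the family of tight sets that contain $U$ and are disjoint from $V$.

**Lemma 3.** Let $X$ be a tight set that is not neutral. Then there is a small pair $(U,V)$ such that $\mathcal T(U,V)$ contains $X$ and is closed under union and intersection.

*Proof.* By Lemma 2(a), it suffices to find a small pair with $X\in\mathcal T(U,V)$ and one tight set that conflicts with every member of $\mathcal T(U,V)$. Let $R$ be a tight set that conflicts with $X$.

Suppose that $X\cap R$ is not tight. By Lemma 2(c), some nonempty $U\subseteq(X\cap R)\setminus I$ with $|U|\le2$ is not spanned by $X\cap R\cap I$. The set $R\cap I$ spans $U$, so it contains a support $C$ of $U$. Then $C\not\subseteq X$. Take $x\in C\setminus X$ and put $V=\{x\}$. We have $X\in\mathcal T(U,V)$. By Lemma 2(e), every member of $\mathcal T(U,V)$ conflicts with $C\cup U$.

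Suppose that $X\cup R$ is not tight, and let $A=(X\cup R)\cap I$. By Lemma 2(c), $A$ fails to span some subset of $(X\cup R)\setminus I$ of size at most two. By Lemma 2(b), this subset lies in neither $X$ nor $R$. Thus it is $\{y,y'\}$ with $y\in X$ and $y'\in R$.

Put $U=\{y\}$. Form $V$ by choosing an element outside $A$ from each support of $\{y,y'\}$. Then $|V|\le2$ by Lemma 2(d), and $X\in\mathcal T(U,V)$. For any $S\in\mathcal T(U,V)$, the set $S\cup R$ contains $\{y,y'\}$ but none of its supports, so it is not tight. Hence $S$ conflicts with $R$. ∎

For a small pair $(U,V)$, let $\mathcal K(U,V)$ be the family of sets $S$ that satisfy $U\subseteq S$, $S\cap V=\emptyset$, and the following rules for each $z\in N\setminus I$.

- If $I\setminus V$ does not span $U\cup\{z\}$, require $z\notin S$.
- Otherwise, fix a support $C_z\subseteq I\setminus V$ of $U\cup\{z\}$, and require $z\in S\Rightarrow C_z\subseteq S$.

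**Lemma 4.** If $\mathcal T(U,V)$ is closed under union and intersection, then $\mathcal T(U,V)=\mathcal K(U,V)$.

*Proof.* Whenever $C_z$ is defined, the set $R_z=C_z\cup U\cup\{z\}$ belongs to $\mathcal T(U,V)$.

Let $S\in\mathcal T(U,V)$ and $z\in S\setminus I$. By Lemma 2(b), $I\setminus V$ spans $U\cup\{z\}$. Since $S$ does not conflict with $R_z$, Lemma 2(e) gives $C_z\subseteq S$. Thus $S\in\mathcal K(U,V)$.

Conversely, let $S\in\mathcal K(U,V)$. The union of the sets $R_z$ over $z\in S\setminus I$ is tight. The set $S$ is obtained from this union by adding elements of $I$, so it is tight by Lemma 2(b). ∎

#### Neutral tight sets

We do not attempt to describe all neutral sets. Instead, we maximize $d$ over a larger family and use a non-tight maximizer to shrink that family. The new rule need only hold for the neutral sets that are optimal.

**Lemma 5.** Let $\mathcal L\subseteq2^N$ be closed under intersection, and let $Z$ be an inclusion-minimal maximizer of $d$ over $\mathcal L$. If $Z$ is not tight, then one can find in polynomial time a rule that is violated by $Z$ and satisfied by every neutral optimal set in $\mathcal L$. The rule has the form "$y\notin S$" or "$y\in S\Rightarrow x\in S$", with $y\in N\setminus I$ and $x\in I$.

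*Proof.* Put $A=Z\cap I$ and $Y=Z\setminus I$. The rule will depend only on $Z$. To verify it, let $X\in\mathcal L$ be any neutral optimal set. We first note that
$$Z\subseteq X\quad\text{or}\quad X\cup Z\text{ is not tight.}\tag{3}$$
Indeed, if $Z\not\subseteq X$, then $X\cap Z\in\mathcal L$ is a proper subset of $Z$, so $d(X\cap Z)<d(Z)$. Hence $d(X\cup Z)>d(X)$, and (3) follows from the optimality of $X$.

**Case 1.** $A$ does not span $\{y\}$ for some $y\in Y$.

If $\{y\}$ has no support, then no tight set contains $y$, and we take the rule $y\notin S$. Otherwise, choose a support $C$ of $\{y\}$ and an element $x\in C\setminus A$, and take the rule $y\in S\Rightarrow x\in S$. Since $X$ is neutral, it satisfies this rule by Lemma 2(e).

**Case 2.** $A$ spans $\{y\}$ for every $y\in Y$.

Consider the maximal subsets of $Y$ spanned by $A$. They cover $Y$ and none equals $Y$, so there are at least two. Any two of them, each taken together with $A$, give conflicting tight sets. By Lemma 2(a), there are exactly two, say $Y_1$ and $Y_2$, and $Y=Y_1\cup Y_2$.

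Choose $y\in Y_1\setminus Y_2$ and put $W=Y_2\cup\{y\}$. By the maximality of $Y_2$, no support of $W$ is contained in $A$. Call a support $C$ of $W$ *weak* if $A\cup C$ does not span $Y$.

At most one support is weak. Indeed, if $C$ is weak, then $C\cup W$ conflicts with $A\cup Y_1$, because their union is $A\cup C\cup Y$. By Lemma 2(d), two weak supports would give three pairwise conflicting tight sets.

We now define the rule. If $W$ has no support, take $y\notin S$. Otherwise, let $C$ be the weak support if there is one, and any support if there is not. Choose $x\in C\setminus A$ and take $y\in S\Rightarrow x\in S$. In either case, $Z$ violates the rule.

It remains to show that $X$ satisfies it. This is clear if $y\notin X$, so let $y\in X$. Since $X$ is neutral, both $X\cup A\cup Y_1$ and $X\cup A\cup Y_2$ are tight. Put $A'=A\cup(X\cap I)$. The second tight set contains $W$, so $A'$ contains a support $C'$ of $W$. In particular, $W$ has a support, and we must show that $x\in X$.

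If $Z\subseteq X$, then $W\subseteq X$, and Lemma 2(e) gives $C\subseteq X$.

Otherwise, $X\cup Z$ is not tight by (3). By Lemma 2(c), $A'$ fails to span some subset of $(X\setminus I)\cup Y$ of size at most two. This subset lies in neither $(X\setminus I)\cup Y_1$ nor $(X\setminus I)\cup Y_2$. It therefore consists of one element of $Y_1$ and one of $Y_2$, so $A'$ does not span $Y$. Since $A\cup C'\subseteq A'$, the support $C'$ is weak. Hence $C'=C$, and $x\in A'\setminus A\subseteq X$. ∎

#### An algorithm

- **Step 1.** For each small pair $(U,V)$ with $\mathcal K(U,V)\ne\emptyset$, find a maximizer of $d$ over $\mathcal K(U,V)$. Record it if it is tight.
- **Step 2.** Start with no rules. Find an inclusion-minimal maximizer $Z$ of $d$ among the sets satisfying the current rules. If $Z$ is tight, record it and go to Step 3. Otherwise, add the rule from Lemma 5 and maximize again.
- **Step 3.** Return a recorded set of maximum weight.

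**Proof of Proposition 2.** Step 1 considers $O(n^3)$ pairs. In Step 2, the empty set satisfies all rules, so $Z$ always exists. Each added rule is new, because $Z$ violates it. There are at most $|N\setminus I|(|I|+1)\le n^2$ possible rules, so Step 2 ends with a tight set. This gives the stated bounds.

Let $X$ be an optimal set. If $X$ is not neutral, then by Lemmas 3 and 4 some family $\mathcal K(U,V)$ contains $X$ and consists of tight sets. Step 1 then records an optimal set. If $X$ is neutral, then by Lemma 5 it satisfies all rules throughout Step 2. The last set $Z$ is then tight and has $d(Z)\ge d(X)$. ∎

**Proof of Theorem 1.** We first show how to improve an independent set $I$ for a weight vector $c\in\mathbb Z^N$, or conclude that it is optimal. For $D\subseteq N$, let
$$P_I(D)=\{x\in[0,1]^N\mid x(S)\le f(S)\text{ for all tight }S,\ \ x_e=(\chi_I)_e\text{ for all }e\notin D\}.$$
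Proposition 2 with $d=x-\chi_I$ solves the separation problem for $P_I(D)$. Thus we can decide in polynomial time whether some $x\in P_I(D)$ has $c\cdot x>c(I)$. In that case, call $D$ *improving*.

We claim that $D$ is improving if and only if some independent set $I'$ satisfies $I\triangle I'\subseteq D$ and $c(I')>c(I)$. If $I'$ exists, then $\chi_{I'}\in P_I(D)$ by (2).

Conversely, let $x\in P_I(D)$ and $c\cdot x>c(I)$. For small $\varepsilon>0$, the point $\chi_I+\varepsilon(x-\chi_I)$ lies in $P(f)$. Since $P(f)\subseteq[0,1]^N$, the points of $P(f)$ that agree with $\chi_I$ outside $D$ form a face. This face has a vertex of weight greater than $c(I)$, and Proposition 1 gives the required $I'$.

If $N$ is not improving, then $I$ is optimal. Otherwise, $n$ further tests give a minimal improving set $D$. By the claim and minimality, $I\triangle D$ is independent and has larger weight than $I$.

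Now let $w$ be given. By rounding with $K=n+1$, replace $w$ by an integer vector $c$ that orders the subsets of $N$ in the same way and has encoding length polynomial in $n$. Delete the elements with $c_e\le0$.

Let $c^j_e=\lfloor c_e/2^j\rfloor$. Start from $I=\emptyset$ and the least $j$ with $c^j=0$, and optimize for $c^{j-1},\dots,c^0$ in turn by repeated improvement. Since $c^i-2c^{i+1}\in\{0,1\}^N$, an optimal set for $c^{i+1}$ is within $n$ of the optimum for $c^i$. Each phase therefore needs at most $n$ improvements. After the rounding, the whole computation takes time polynomial in $n$.

For a prescribed size $k$, apply this algorithm to $\min\{k,f\}$ with weights $w_e+\|w\|_1+1$, as allowed by Lemma 1(b). The output has the largest possible size up to $k$, and maximum $w$-weight among independent sets of that size. ∎

### 3.2 Finding a minimizer

**Theorem 2.** Let $g$ be a 1/3-submodular function. Suppose that for each $e\in N$ we are given numbers $a_e\le b_e$ such that every marginal value of $e$ is $a_e$ or $b_e$. Then a minimizer of $g$ can be found in strongly polynomial time.

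By Example 2, two values cannot be replaced by three, and the assumption that they are given cannot be dropped.

*Proof.* We first reduce the problem to 1/3-rank functions. Put $\delta_e=b_e-a_e$ and $\bar g(S)=g(S)-g(\emptyset)-a(S)$. For distinct $e,e'\notin S$, the number
$$\bar g(S\cup\{e,e'\})-\bar g(S\cup\{e\})-\bar g(S\cup\{e'\})+\bar g(S)$$
lies in both $\{0,\pm\delta_e\}$ and $\{0,\pm\delta_{e'}\}$. It therefore vanishes when $\delta_e\ne\delta_{e'}$. Writing $N_\delta=\{e\mid\delta_e=\delta\}$, we obtain $\bar g(S)=\sum_\delta\bar g(S\cap N_\delta)$, so each class $N_\delta$ can be treated separately.

On $N_0$, we choose the elements with $a_e<0$. For $\delta>0$, the restriction of $\bar g/\delta$ to $N_\delta$ is a 1/3-rank function. Hence it suffices to minimize $f(S)-w(S)$ for a 1/3-rank function $f$ and a vector $w\in\mathbb Q^N$.

Since the marginal values of $f$ are 0 or 1, we may delete every element with $w_e\le0$ and contract every element with $w_e\ge1$. Thus assume $0<w_e<1$ for all $e$.

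Round $(w,1)$ with $K=2n+1$ to an integer vector $(\bar w,M)$, and replace $w$ by $\bar w/M$. This preserves $0<w_e<1$ and all comparisons between values of $f-w$. The number
$$\lambda^*=\max_{S\subseteq N}\,(w(S)-f(S))$$
is now a multiple of $1/M$ in $[0,n]$, and $\log M$ is polynomial in $n$.

Let $\lambda\in[0,n]$ be a multiple of $1/M$. Put $k=\lceil\lambda\rceil$, and let $h$ be the function in Lemma 1(c). Extend $w$ to $N\cup\{z\}$ by $w_z=k-\lambda$. All coordinates of $w$ lie in $[0,1]$, so $w(S)\le|S|$ always holds. Therefore
$$w\in P(h)\iff w(S)+k-\lambda\le f(S)+k\text{ for all }S\subseteq N\iff\lambda^*\le\lambda.$$
By Theorem 1 and Proposition 1, we can optimize over $P(h)$, and hence test membership in it. Binary search then finds $\lambda^*$ in time polynomial in $n$.

To recover a minimizer, take an element $e$ and compute the minimum after deleting $e$. If it is unchanged, delete $e$. Otherwise every minimizer contains $e$, so contract it. After $n$ such steps, the contracted elements form a minimizer. ∎

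### 3.3 Weaker forms of submodularity

The next result limits how far 1/3-submodularity can be relaxed. Its proof is in Appendix A.

**Proposition 3.** Let $n$ be a positive multiple of 4. Every deterministic algorithm needs, in the worst case,

(a) at least $2^{n/4}$ evaluations to find a largest set $I$ with $f(I)=|I|$, when $f$ is the minimum of three matroid rank functions;

(b) at least $2^{n/12}$ evaluations to compute $\min_S\,(f(S)-|S|/2)$, when $f$ is the minimum of four matroid rank functions.

Part (a) uses the familiar device of hiding a base in a paving matroid; see Doron-Arad, Kulik and Shachnai (2024) for stronger bounds of this kind. Together with Theorem 1, it shows that, for $1/q$-submodular functions with marginal values in $\{0,1\}$, the independent set problem is polynomially solvable exactly when $q\le3$. Part (b) shows that Theorem 2 fails for $q\ge5$.

## 4 Applications

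### 4.1 Committee selection with overlapping quotas

A committee of at most $k$ members is to be chosen from $N$. There are groups $H_1,\dots,H_p\subseteq N$ with integer quotas $b_1,\dots,b_p\ge0$. A committee $S$ is *feasible* if $|S|\le k$ and $|S\cap H_i|\le b_i$ for every $i$. Define
$$f(S)=\min\Bigl\{|S|,\ k,\ \min_i\,(|S\setminus H_i|+b_i)\Bigr\}.\tag{4}$$
Then $|S|-f(S)$ is the largest amount by which $S$ exceeds a limit, and $S$ is feasible exactly when $f(S)=|S|$.

Distinct groups $i$ and $j$ *overlap heavily* if $|H_i\cap H_j|>b_i+b_j-k$. When no two groups overlap heavily, the feasible committees form an elementary split matroid (Bérczi, Király, Schwarcz, Yamaguchi and Yokoi, 2023). We can allow any triangle-free pattern of heavy overlaps.

**Proposition 4.**

(a) If no three groups pairwise overlap heavily, then (4) is a 1/3-rank function.

(b) For every $t$, there is an instance satisfying the condition in (a) whose feasible committees are not the common independent sets of $t$ matroids.

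Under the condition in (a), Theorem 1 finds a feasible committee of maximum total score in time polynomial in $n$. The list of groups may be exponentially long or hidden. It is enough to learn the largest excess of each proposed committee. By (b), the problem is not an instance of matroid intersection on $N$ in general.

### 4.2 Cores of 1/3-convex games

A transferable-utility game is a function $v$ on $2^N$ with $v(\emptyset)=0$. Its *core* consists of the vectors $x$ with $x(N)=v(N)$ and $x(S)\ge v(S)$ for all $S$. Its *least core* consists of the vectors with $x(N)=v(N)$ that minimize the largest excess $v(S)-x(S)$ over $\emptyset\ne S\subsetneq N$.

Call $v$ *1/3-convex* if $-v$ is 1/3-submodular. This class contains the 2/3-convex games of Bando et al. (2026) and the maximum of any two convex games. It also contains $v(S)=|S|-f(S)$, with $f$ as in Proposition 4(a). In that game, a coalition chooses its best project. Project $i$ needs $b_i$ members of $H_i$ to set up and yields one unit for each further member of $H_i$. One more project is open to everyone and needs $k$ members to set up.

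**Proposition 5.** Let $v$ be a 1/3-convex game with $n\ge2$.

(a) Suppose that each player has at most two marginal contributions and that these are given. Then one can find a least-core allocation in polynomial time. In particular, one can find a core allocation or conclude that the core is empty.

(b) Suppose that all marginal contributions lie in $\{0,1\}$. Then every vertex of the core is a 0/1 vector, and a linear function can be optimized over the core in strongly polynomial time.

## 5 Conclusion

We have shown that 1/3-submodular functions can be minimized efficiently when each element has two known marginal values, and that the associated independence systems admit efficient weighted optimization. The tractability of matroid intersection under the minimum rank oracle thus follows from 1/3-submodularity and unit marginal values alone.

Two questions remain. First, the algorithm of Proposition 2 is combinatorial, but the reductions to it use the ellipsoid method. We do not know a combinatorial algorithm for Theorem 1. Second, minimization with two known marginal values is polynomial for $q\le3$ and exponential for $q\ge5$. We have not settled $q=4$, even for the minimum of three matroid rank functions minus a linear function.

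## AI disclosure

This paper, including its proofs, was written by an AI model.

## Appendix A. Omitted proofs in Sections 2 and 3

### Proof of Proposition 1

Let $c\in\mathbb Z^N$. The dual of maximizing $c\cdot x$ over $P(f)$ is
$$\min\Bigl\{\sum_S y_Sf(S)\ \Bigm|\ y\ge0,\ \sum_S y_S\chi_S\ge c\Bigr\}.$$
Choose an optimal $y$ that minimizes $\sum_S y_S|S||N\setminus S|$.

Suppose that incomparable sets $S,T$ with $y_S,y_T>0$ satisfy (1). Move weight $\alpha=\min\{y_S,y_T\}$ from $S$ and $T$ to $S\cup T$ and $S\cap T$. This preserves feasibility and optimality, and lowers the second sum by $2\alpha|S\setminus T||T\setminus S|>0$, a contradiction.

Hence no three sets with positive weight are pairwise incomparable. By Dilworth's theorem, these sets form a union of two chains. The incidence matrix of such a family is totally unimodular (Schrijver, 2003, Chapter 41), so the optimal value is an integer.

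A rational polytope with an integer optimal value for every integer objective has integral vertices (Schrijver, 2003, Chapter 5). Finally, $P(f)\subseteq[0,1]^N$, and by (2), $\chi_I\in P(f)$ exactly when $I$ is independent. ∎

### Proof of Lemma 1

Part (a) is immediate. In (b) and (c), call the new function $h$. It vanishes at $\emptyset$. It is the minimum of two integer-valued functions with marginal values in $\{0,1\}$, so its own marginal values lie in $\{0,1\}$.

(b) If $h(S)=k$, then $h(S\cup T)=k$ and $h(S\cap T)\le h(T)$, so $S$ belongs to no violating pair. Thus $h=f$ on both members of any violating pair of $h$. Since $h\le f$, that pair is also violating for $f$.

(c) If $h(S)=|S|$, then
$$h(S\cup T)+h(S\cap T)\le h(T)+|S\setminus T|+|S\cap T|=h(T)+h(S),$$
so $S$ belongs to no violating pair. As in (b), a violating pair $S,T$ of $h$ gives a violating pair $S\setminus\{z\},T\setminus\{z\}$ of $f$. ∎

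### Proof of Proposition 3

Let $n=4m$, and divide $N$ into blocks $N_1,\dots,N_m$ of size four. Each block can be split into two pairs in three ways. Call the resulting pairs *of type* 1, 2 and 3, respectively. Let $r_i(S)$ be the number of pairs of type $i$ that meet $S$. This is the rank function of a partition matroid.

(a) Let $\mathcal B$ consist of the $2^m$ sets obtained by choosing one pair of type 3 from each block. These are exactly the sets of size $2m$ that are independent for both $r_1$ and $r_2$. Distinct members $B,B'$ satisfy $|B\setminus B'|\ge2$.

Hence, for each $\mathcal F\subseteq\mathcal B$, we obtain the rank function $r_{\mathcal F}$ of a sparse paving matroid by setting $r_{\mathcal F}(S)=2m-1$ for $S\in\mathcal F$ and $r_{\mathcal F}(S)=\min\{|S|,2m\}$ otherwise. Put $f_{\mathcal F}=\min\{r_1,r_2,r_{\mathcal F}\}$.

The function $f_{\mathcal B}$ has no independent set of size $2m$. The function $f_{\mathcal B\setminus\{B\}}$ has one, and differs from $f_{\mathcal B}$ only at $B$. A correct algorithm run on $f_{\mathcal B}$ must therefore query every $B\in\mathcal B$.

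(b) Let $f_0=\min\{r_1,r_2,r_3\}$. Since $r_i(S)\ge|S|/2$, the minimum of $f_0(S)-|S|/2$ is 0.

Let $T$ be one of the $2^m$ sets obtained by choosing one pair of type 1 from each block. Define the matroid rank function
$$r_T(S)=|S\setminus T|+\min\{|S\cap T|,\,m-1\},$$
and put $f_T=\min\{f_0,r_T\}$. Then $f_T(T)-|T|/2\le-1$. It suffices to show that each query $S$ satisfies $f_T(S)\ne f_0(S)$ for at most $2^{2m/3}$ choices of $T$.

Suppose that $f_T(S)\ne f_0(S)$. Then $r_T(S)<f_0(S)\le|S|$, so $r_T(S)=|S\setminus T|+m-1$. With $S_j=S\cap N_j$ and $c_j=|S_j\setminus T|+1$, we obtain
$$\sum_j c_j\le\sum_j r_i(S_j)\qquad(i=1,2,3).\tag{5}$$
Since $r_1(S_j)\le c_j$, the case $i=1$ forces equality in every block. That is,
$$S_j\cap T\ne\emptyset\quad\text{and}\quad|S_j\setminus T|\le1\qquad\text{for every } j.\tag{6}$$

Call block $j$ *balanced* if $S_j$ has exactly one element in each pair of type 1. Let $\beta$ be the number of balanced blocks; it depends only on $S$. In every other block, (6) determines $T\cap N_j$. Thus at most $2^\beta$ choices of $T$ are possible.

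In a balanced block, $c_j=2$ and $S_j$ is a pair of type 2 or 3, so $2c_j-r_2(S_j)-r_3(S_j)=1$. In any other block, this quantity is at least $-2$. Adding (5) for $i=2$ and $i=3$ gives $\beta-2(m-\beta)\le0$, so $\beta\le2m/3$.

A correct algorithm run on $f_0$ must therefore make at least $2^{m/3}=2^{n/12}$ queries. ∎

## Appendix B. Omitted proofs in Section 4

### Proof of Proposition 4

(a) Clearly $f(\emptyset)=0$, and the marginal values lie in $\{0,1\}$. As in the proof of Lemma 1, a set with $f(S)=|S|$ or $f(S)=k$ belongs to no violating pair. Assign to every other set an index that attains the minimum in (4).

Let $S$ and $T$ have indices $i$ and $j$. If $i=j$, then (1) holds, because $f$ is bounded above by the affine function $X\mapsto|X\setminus H_i|+b_i$ and agrees with it at $S$ and $T$. If $i\ne j$ and the two groups do not overlap heavily, then
$$\begin{aligned}
f(S)+f(T)&=|S\setminus H_i|+|T\setminus H_j|+b_i+b_j\\
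&\ge|S\cap T|-|H_i\cap H_j|+b_i+b_j\\
&\ge|S\cap T|+k\ \ge\ f(S\cap T)+f(S\cup T).
\end{aligned}$$
Three pairwise violating sets would therefore give three groups that pairwise overlap heavily.

(b) We adapt a coloring argument of Esperet, Gimbel and King (2010). Take a simple triangle-free graph $G$ with chromatic number greater than $2^{2^t}$ (Mycielski, 1955). By deleting vertices, we may assume that all degrees are at least two.

Let $N$ be the edge set of $G$ and let $k=2$. For each vertex, let its incident edges form a group with quota 1. Two groups overlap heavily exactly when their vertices are adjacent, so the condition in (a) holds. This is Example 1, and the feasible committees are the matchings of size at most two.

Suppose that these are the common independent sets of matroids $M_1,\dots,M_t$. The matroids have no loops. For a vertex $u$ and an edge $e$ at $u$, let $L(u,e)$ be the set of indices $i$ such that $e$ is parallel in $M_i$ to another edge at $u$. Let $\Lambda(u)=\{L(u,e)\mid e\text{ is an edge at }u\}$.

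Any two edges at $u$ are parallel in some $M_i$. Hence the members of $\Lambda(u)$ are nonempty and pairwise intersect.

For an edge $e=uv$, the sets $L(u,e)$ and $L(v,e)$ are disjoint. Otherwise, an edge at $u$ and an edge at $v$, both different from $e$, would be parallel in some $M_i$. These two edges form a matching because $G$ is triangle-free, which is a contradiction.

Therefore $\Lambda(u)\ne\Lambda(v)$ for every edge $uv$. Thus $\Lambda$ is a proper coloring of $G$ with at most $2^{2^t}$ colors, a contradiction. ∎

### Proof of Proposition 5

(a) For rational $x$, the function $S\mapsto x(S)-v(S)$ satisfies the assumptions of Theorem 2. So does each function obtained from it by forcing one player into $S$ and another out of $S$. We can therefore find a nonempty proper coalition of largest excess.

This solves the separation problem for the linear program that defines the least core. Its coefficients are sums of at most $n$ given marginal contributions, so the program can be solved in polynomial time. The core is nonempty exactly when the optimal value is at most zero, and then the allocation found lies in the core.

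(b) Put $f(S)=v(N)-v(N\setminus S)$. Complementation exchanges unions and intersections, so $f$ is a 1/3-rank function. Core allocations are nonnegative because $v(\{e\})\ge0$ for all $e$. Hence the core is the face $\{x\in P(f)\mid x(N)=f(N)\}$, which may be empty. The claim follows from Proposition 1 and from Theorem 1 with $k=v(N)$. ∎

## References

Bando, K., T. Hirai, K. Imamura, and R. Mizutani (2026). Core nonemptiness for 2/3-convex games. arXiv:2611.16207.

Bárász, M. (2006). Matroid intersection for the min-rank oracle. EGRES Quick Proof QP-2006-03.

Bárász, M., K. Bérczi, T. Király, T. Oki, Y. Yamaguchi, and Y. Yokoi (2024). Matroid intersection under minimum rank oracle. arXiv:2407.03229.

Bérczi, K. and A. Frank (2008). Variations for Lovász' submodular ideas. In *Building Bridges*, 137–164. Springer.

Bérczi, K., T. Király, T. Schwarcz, Y. Yamaguchi, and Y. Yokoi (2023). Hypergraph characterization of split matroids. *Journal of Combinatorial Theory, Series A* 194, 105697.

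Bérczi, K., T. Király, Y. Yamaguchi, and Y. Yokoi (2023). Matroid intersection under restricted oracles. *SIAM Journal on Discrete Mathematics* 37, 1311–1330.

Doron-Arad, I., A. Kulik, and H. Shachnai (2024). You (almost) can't beat brute force for 3-matroid intersection. arXiv:2412.02217.

Edmonds, J. (1970). Submodular functions, matroids, and certain polyhedra. In *Combinatorial Structures and Their Applications*, 69–87. Gordon and Breach.

Eisenbrand, F., G. Rinaldi, and P. Ventura (2003). Primal separation for 0/1 polytopes. *Mathematical Programming* 95, 475–491.

Esperet, L., J. Gimbel, and A. King (2010). Covering line graphs with equivalence relations. *Discrete Applied Mathematics* 158, 1902–1907.

Frank, A. and É. Tardos (1987). An application of simultaneous Diophantine approximation in combinatorial optimization. *Combinatorica* 7, 49–65.

Grötschel, M., L. Lovász, and A. Schrijver (1988). *Geometric Algorithms and Combinatorial Optimization*. Springer.

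Mizutani, R. (2024). A polynomial algorithm for minimizing $k$-distant submodular functions. arXiv:2407.05127.

Mizutani, R. and Y. Yoshida (2024). Polynomial algorithms to minimize 2/3-submodular functions. In *Integer Programming and Combinatorial Optimization (IPCO 2024)*. Springer.

Mycielski, J. (1955). Sur le coloriage des graphes. *Colloquium Mathematicum* 3, 161–162.

Oki, T. (2026). Weighted matroid intersection under minimum rank oracle. arXiv:2611.10701.

Picard, J.-C. (1976). Maximal closure of a graph and applications to combinatorial problems. *Management Science* 22, 1268–1272.

Schrijver, A. (2003). *Combinatorial Optimization: Polyhedra and Efficiency*. Springer.

Schulz, A. S., R. Weismantel, and G. M. Ziegler (1995). 0/1-integer programming: Optimization and augmentation are equivalent. In *Algorithms – ESA '95*, 473–483. Springer.
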